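\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand\R{\mathbb R}\newcommand\Z{\mathbb Z}\newcommand\T{\mathbb T}
\newcommand\EE{\mathcal E}\newcommand\MM{\mathcal M}\newcommand\NN{\mathcal N}
\newcommand\UU{\mathcal U}\newcommand\VV{\mathcal V}\newcommand\KK{\mathcal K}
\newcommand\eps{\varepsilon}
\newcommand\av[1]{\langle #1\rangle}
\newcommand\Av[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\re}{Re}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spin relaxation in storage rings]{Spin relaxation in electron storage rings and the Derbenev--Kondratenko formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin polarization of a stored electron beam obeys a degenerate Fokker--Planck system, the Bloch equation. In practice it is computed from the Derbenev--Kondratenko formulas of 1973. Their domain of validity, and the need for a correction due to resonance crossing, have remained open questions. We answer them in the limit of weak radiation damping.

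(1) For a nearly integrable spin precession, we prove convergence, uniformly for large times, to a scalar Ornstein--Uhlenbeck equation whose potential has a Dirac mass on each spin--orbit resonance surface. The Bloch equation has a simple dominant Floquet multiplier and a spectral gap. The Derbenev--Kondratenko formulas follow, with an explicit error bound, provided that a resonance term is added to the relaxation rate. Without that term they are false.

(2) For a precession with no integrability property, we prove that the equilibrium polarization converges to the solution of a variational problem on the space of invariant fields. The classical formula is its one-dimensional Galerkin approximation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the long-time behaviour of the kinetic equation for the spin polarization of an electron beam, and we compare it with the formulas used in the design of storage rings.

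\subsection{Radiative polarization}
Electrons in a storage ring become polarized by emitting synchrotron radiation \cite{ST}. The same radiation makes their orbits random. Since the precession of a spin depends on the orbit, it also depolarizes the beam. The balance of the two effects is computed with the formulas of Derbenev and Kondratenko \cite{DK73}, see also \cite{Mane,MSY}. They rest on an ansatz: the local polarization is a multiple of the \emph{invariant spin field}, with the same coefficient throughout phase space. The same authors proposed an additional depolarization rate for particles which cross a spin--orbit resonance \cite{DK72,DKS}. They also derived a kinetic equation which needs no ansatz \cite{DK75}, now called the Bloch equation \cite{HB}.

Heinemann, Appel\"o, Barber, Beznosov and Ellison \cite[Sections 1, 2 and 6]{H20} pose the following two problems:

\smallskip
$\bullet$ determine, from the Bloch equation, the domain of applicability of the Derbenev--Kondratenko formulas;

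$\bullet$ decide whether the suspected correction terms exist, and find their form.

\smallskip
We solve both problems in the limit where the radiation damping per turn $\eps$ tends to zero at fixed orbital frequencies. There are three difficulties. The noise acts in a single direction of phase space. The unknown is vector valued, so that the evolution preserves no obvious cone. Finally, averaging breaks down on the resonance surfaces, which are in general dense.

\subsection{The Bloch equation}
Time $t$ is counted in turns, and $\T=\R/\Z$. The phase space variable is $y=(y_1,\dots,y_m)\in(\R^2)^m$, with $m=3$ in a real ring. A function of $(t,y)$ is called \emph{regular} if it is smooth and each of its derivatives grows at most polynomially in $y$, locally uniformly in $t$. All the coefficients below are regular and $1$-periodic in $t$.

\subsubsection{\bf Orbital motion}
Let $J$ be the rotation of $\R^2$ by $\pi/2$, and let $R_\alpha=\diag(e^{\alpha_jJ})$ for $\alpha\in(\R/2\pi\Z)^m$. As in \cite{H19,H20}, the orbit is a linear diffusion driven by a scalar Brownian motion $\mathsf b$. In Floquet coordinates it reads
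\begin{equation}\label{sde}
dY=(A-\eps B(t))Y\,dt+\sqrt{2\eps}\,\sigma(t)\,d\mathsf b,\qquad A=\diag(\omega_jJ),
\end{equation}
with $\sigma(t)\in\R^{2m}$. The means over $(t,\alpha)$ of $R_\alpha^{-1}BR_\alpha$ and of $R_\alpha^{-1}\sigma\sigma^TR_\alpha$ have the forms $\diag(a_jI+b_jJ)$ and $\diag(s_jI)$. We assume that the motion is nonresonant and that each mode is damped and excited:

\begin{itemize}
\item[{\bf (H1)}] $2\pi,\omega_1,\dots,\omega_m$ are rationally independent, and $a_j,s_j>0$.
\end{itemize}

We rescale each $y_j$ so that $s_j=a_j$, and we set
$$
a=\min_ja_j,\qquad B^\flat=\diag(b_jJ),\qquad R_\eps(t)=e^{t(A-\eps B^\flat)},\qquad \partial_\sigma=\sigma(t)\cdot\nabla_y .
$$
For small $\eps$, equation \eqref{sde} has a unique periodic centred Gaussian density $f_\eps(t,y)$. It converges to the standard Gaussian $f_0$ (Lemma~\ref{lem:orbit}). We write
$$
\mu=f_0\,dy,\qquad \av c(y)=\iint c(t,R_\alpha y)\,\frac{dt\,d\alpha}{(2\pi)^m},\qquad \Av c=\int\av c\,d\mu .
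$$
A function is \emph{radial} if it depends only on $|y_1|,\dots,|y_m|$.

\subsubsection{\bf Spin motion}
The polarization density $\eta(t,y)\in\R^3$ of a beam in orbital equilibrium solves the Bloch equation
\begin{multline}\label{bloch}
\partial_t\eta+\operatorname{div}_y\big((A-\eps B)y\,\eta\big)\\
=\eps\,\partial_\sigma^2\eta+(\Omega+\sqrt\eps\,w)\times\eta-\eps\Lambda\eta+\eps\,(gf_\eps-h\,\partial_\sigma f_\eps).
\end{multline}
The \emph{local polarization} is $u=\eta/f_\eps$. The precession vector consists of a main part $\Omega(t,y)$ and a perturbation $\sqrt\eps\,w(t,y)$, which may be zero. The size $\sqrt\eps$ is the one at which resonances compete with radiation.

The spin flip coefficients are a symmetric matrix $\Lambda(t)$, with least eigenvalue $\lambda(t)\ge0$, and two vectors $g(t),h(t)$ such that
\begin{equation}\label{gh}
|g|^2\le2\lambda^2,\qquad |h|^2\le2\lambda .
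\end{equation}
Their physical values are given by
$$
\Lambda=r\big(I-\tfrac29\hat v\hat v^T\big),\quad g=-\tfrac8{5\sqrt3}\,r\hat b,\quad
\partial_\sigma=\big(\tfrac{11}{18}r\big)^{1/2}\partial_E,\quad h\,\partial_\sigma=-g\,\partial_E ,
$$
and they satisfy \eqref{gh}. Here $\eps r(t)$ is the Sokolov--Ternov rate, $\hat v$ and $\hat b$ are the directions of the velocity and of the magnetic field, and $E$ is the relative energy deviation. The choice $\Lambda=0$, $g=h=0$ gives the \emph{reduced} Bloch equation of \cite{H20}.

\subsubsection{\bf Invariant fields and resonances}
Let
$$
T=\partial_t+Ay\cdot\nabla_y,\qquad D=T-\Omega\times .
$$
An invariant spin field is a periodic unit vector field $n$ with $Dn=0$. In our first theorem the main precession is integrable, that is, it has an invariant frame and an amplitude dependent spin tune $\nu$, see \cite{BEH}.

\begin{itemize}
\item[{\bf (H2)}] There are a regular periodic direct orthonormal frame $(e_1,e_2,n)$ and a real radial function $\nu$ such that $Dn=0$ and $De=i\nu e$, where $e=e_1+ie_2$.
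\item[{\bf (H3)}] The critical set of $\nu$ has zero capacity: with $\UU=\{\nabla\nu\ne0\}$, there are $0\le\theta_N\in C_c^\infty(\UU)$ such that $\theta_N\to1$ in $H^1(\mu)$.
\end{itemize}

Subspaces of codimension two have zero capacity. Hence {\bf (H3)} holds if $\nabla\nu(y)\neq0$ whenever all the $y_j$ are nonzero.

For $k=(k_0,k')\in\Z\times\Z^m$, we set $\nu_k=2\pi k_0+k'\cdot\omega$. The harmonics of a smooth periodic function $c$ are
$$
c_k(t,y)=\iint e^{i(2\pi k_0s+k'\cdot\alpha)}c(t+s,R_\alpha y)\,\frac{ds\,d\alpha}{(2\pi)^m}.
$$
They satisfy $Tc_k=-i\nu_kc_k$, and $|c_k|$ is radial. They decay rapidly in $k$, locally uniformly and with all their derivatives, and $c=\sum c_k$. The resonance strengths are the harmonics $W_k$ of $W=w\cdot\bar e$. We define a measure on $\UU$ and a radial function by
\begin{align}
V&=\av{|\partial_\sigma n|^2+n\cdot\Lambda n}\,\mu+\pi\sum_k|W_k|^2\,\delta(\nu-\nu_k)\,\mu,\label{defV}\\
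G&=\av{n\cdot(g+(\sigma\cdot y)h)}.\notag
\end{align}
Finally, we set
\begin{equation}\label{DK}
\Gamma=V(\UU),\qquad P_{\rm DK}=\frac1\Gamma\int G\,d\mu=\frac{\Av{g\cdot n+h\cdot\partial_\sigma n}}{\Gamma}.
\end{equation}
For $w=0$ and the physical coefficients, these are the Derbenev--Kondratenko formulas
$$
\Gamma=\Av{r\,(1-\tfrac29(n\cdot\hat v)^2+\tfrac{11}{18}|\partial_En|^2)},\qquad
P_{\rm DK}=-\frac8{5\sqrt3}\,\frac{\Av{r\,\hat b\cdot(n-\partial_En)}}{\Gamma}.
$$
The sum in \eqref{defV} adds a term of the form proposed in \cite{DK72,DKS}.

\subsubsection{\bf Main results}
Let $H$ be the self-adjoint operator on $L^2(\mu)$ associated with the form
$$
Q(\varphi)=\EE(\varphi)+\int|\varphi|^2dV,\qquad \EE(\varphi)=\sum_ja_j\int|\nabla_{y_j}\varphi|^2d\mu,
$$
on $\{\varphi\in H^1(\mu):Q(\varphi)<\infty\}$. By the trace theorem, the restriction of $V$ to any compact subset of $\UU$ is bounded as a form on $H^1(\mu)$. Thus $Q$ is closed and densely defined. The operator $H$ has compact resolvent and commutes with the rotations $R_\alpha$. Let $\gamma\le\gamma_2$ be its two lowest eigenvalues, counted with multiplicity.

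We denote by $U_\eps$ the one-turn map $u(0)\mapsto u(1)$ of the homogeneous equation ($g=h=0$), acting on $L^2(f_\eps(0)\,dy)$.

\begin{theo}\label{th:main}
Assume {\bf (H1)}, {\bf (H2)}, {\bf (H3)} and $V\ne0$. Then $0<\gamma<\gamma_2$, and the following holds as $\eps\to0$.

{\bf (1)} Let $u_\eps$ be the local polarization with a regular initial datum $u^{\rm in}$, and let $p$ solve
\begin{equation}\label{limit}
\partial_\tau p+Hp=G,\qquad p(0)=n(0,\cdot)\cdot u^{\rm in}.
\end{equation}
For every $\tau_0>0$, uniformly in $t\ge\tau_0/\eps$,
\begin{equation}\label{conv}
\big\|\sqrt{f_\eps(t)}\,u_\eps(t)-\sqrt{f_0}\;p(\eps t,R_\eps(t)^{-1}\cdot)\,n(t)\big\|_{L^2(dy)}\to0 .
\end{equation}
Moreover $P_\eps(t):=\int n\cdot\eta_\eps\,dy$ satisfies $\sup_{t\ge0}|P_\eps(t)-\int p(\eps t)\,d\mu|\to0$.

{\bf (2)} There are real numbers $\gamma_\eps$ with $\gamma_\eps/\eps\to\gamma$, and uniformly bounded rank one projectors $\Pi_\eps$, with the following property. For each $\gamma'\in(\gamma,\gamma_2)$ there is $C$ such that, for small $\eps$,
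$$
\|U_\eps^k-e^{-\gamma_\eps k}\,\Pi_\eps\|\le Ce^{-\eps\gamma'k}\qquad\text{for all integers }k\ge0.
$$

{\bf (3)} We have $\gamma\le\Gamma$, with equality if and only if $V=\Gamma\mu$. Suppose in addition that, for some $\kappa\le1/16$,
\begin{equation}\label{small}
\int\varphi^2dV\le\kappa\big(a\|\varphi\|^2_{L^2(\mu)}+\EE(\varphi)\big)\qquad\text{for all }\varphi\in H^1(\mu).
\end{equation}
Then $\gamma\ge\Gamma/(1+4\kappa)$, and for $|u^{\rm in}|\le1$,
\begin{equation}\label{DKest}
\limsup_{\eps\to0}\ \sup_{t\ge0}\big|P_\eps(t)-P_{\rm DK}-(P_\eps(0)-P_{\rm DK})e^{-\eps\Gamma t}\big|\le20\sqrt\kappa .
\end{equation}
\end{theo}

Whether an invariant spin field exists is itself a delicate question \cite{EH}. Our second theorem does not assume one. It covers in particular the standard model of \cite{H20}, in which $\Omega$ is affine in $y$. Let
\begin{gather*}
\VV=\{v\in L^2(\T\times\R^{2m},dt\,d\mu;\R^3):\ Dv=0,\ \partial_\sigma v\in L^2(dt\,d\mu)\},\\
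\mathfrak a(u,v)=\Av{\partial_\sigma u\cdot\partial_\sigma v+\Lambda u\cdot v+u\cdot((B-\sigma\sigma^T)y\cdot\nabla)v}.
\end{gather*}

\begin{theo}\label{th:general}
Assume {\bf (H1)}, $w=0$, $\nabla_y\Omega$ bounded and $\int_0^1\lambda\,dt>0$. For small $\eps$ there is a unique periodic local polarization $u_\eps^\infty$ in $L^2(f_\eps\,dy)$, and it attracts all solutions. As $\eps\to0$,
$$
\sqrt{f_\eps}\,u^\infty_\eps\to\sqrt{f_0}\,u^\infty\quad\text{in }L^2(\T\times\R^{2m}),
$$
where $u^\infty$ is the unique element of $\VV$ such that
\begin{equation}\label{var}
\mathfrak a(u^\infty,v)=\Av{g\cdot v+h\cdot\partial_\sigma v}\qquad\text{for all }v\in\VV .
\end{equation}
\end{theo}

\begin{rem}
(a) Condition \eqref{small} says that the spins relax more slowly than the orbits. In practice the two time scales are minutes or hours, and a fraction of a second \cite{MSY}. Parts (1) and (2) do not need this condition. When it fails, \eqref{limit} replaces the formulas \eqref{DK}.

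(b) The resonance term cannot be avoided by inserting the exact invariant spin field of $\Omega+\sqrt\eps\,w$ into the classical formulas. In Section~\ref{sec:ex} that procedure predicts a vanishing polarization, whereas the true one is close to $1$.

(c) For $v\in\VV$ the function $|v|$ is radial, and $v/|v|$ is an invariant spin field on the tori where $v\neq0$. Theorem~\ref{th:general} thus proves that the limiting equilibrium is aligned with an invariant spin field wherever it is nonzero. If $\VV=\{0\}$, the beam is completely depolarized in the limit. If $\VV$ contains a unit field $n$, then the restriction of \eqref{var} to the line $\R n$ has the solution $P_{\rm DK}\,n$.

(d) We obtain no rate in $\eps$, and we do not treat nonlinear orbital motion. Our resonances are crossed through the diffusion of the amplitudes. Fast crossing by synchrotron oscillations at very high energy \cite{DKS,Xia} is a different scaling, which we do not consider.
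\end{rem}

To our knowledge, neither the formulas nor a correction term had been derived rigorously from the Bloch equation. The closest earlier work is the following.

\smallskip
$\bullet$ {\sl Formal and numerical studies.} An averaged reduced Bloch equation is derived in \cite{H19,H20} for a spin--orbit coupling of size $\eps$, and the error analysis is left open there. Approximations based on the invariant spin field are developed in \cite{BBEH}, and the kinetic approach is elaborated in \cite{H26}. Solvable models appear in \cite{H97}. The correction terms are compared with simulations in \cite{Xia}. Duan \cite{Duan} gives a weak-coupling response theory near one isolated resonance, which he checks by spin tracking.

$\bullet$ {\sl Diffusion with a large drift.} For scalar equations with elliptic diffusion, the role of $H^1$ first integrals and eigenfunctions of the drift was found in \cite{BHN,CKRZ}. Theorem~\ref{th:general} is a counterpart for a system with rank one noise.

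$\bullet$ {\sl Resonance layers.} Layers of width $\eps^{1/3}$ with an Airy-type profile are familiar from weakly collisional plasmas \cite{SO}. For phase randomization of noisy oscillators, see \cite{CE}. We use that profile within the perturbed test function method \cite{Kurtz,Evans}.

$\bullet$ {\sl Splitting and regularization.} We separate an explicit dissipative part from a remainder, gain regularity over a time interval, and isolate a dominant eigenvalue by compactness and positivity. This scheme is developed for a fixed semigroup in \cite{MS}. Here regularity is gained only up to an error $\sqrt\eps$, and positivity appears only in the limit, so we prove the required statements directly.

\smallskip
Section~\ref{sec:reg} contains the regularization estimate, and Section~\ref{sec:layer} the analysis of the resonance layers. They are combined into an averaging theorem in Section~\ref{sec:av}. Theorems~\ref{th:main} and~\ref{th:general} are proved in Sections~\ref{sec:DK} and~\ref{sec:gen}.

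\section{A priori bounds and regularization}\label{sec:reg}

Only {\bf (H1)} is assumed in this section. From now on $\eps$ is small, and constants do not depend on it.

\subsection{Notation and basic estimates}
We write $\|\cdot\|_q$ for the norm of $L^q(f_\eps(t)\,dy)$, and $B_R$ for the ball of radius $R$. If $c(t,\alpha)$ is continuous and periodic, then
\begin{equation}\label{weyl}
\int_0^\tau c\big(s/\eps,(\omega-\eps b)s/\eps\big)\,ds\to\tau\iint c\,\frac{dt\,d\alpha}{(2\pi)^m},
\end{equation}
locally uniformly in $\tau$. Indeed, this holds for trigonometric polynomials by {\bf (H1)}. Note that $R_\eps(t)$ is the rotation with angles $(\omega-\eps b)t$.

For the diffusion $Y$ with law $f_\eps$ and for $s\le t$, let $K(t,s)\varphi(y)=\mathbb E[\varphi(Y_s)\,|\,Y_t=y]$. This operator is a contraction for each $\|\cdot\|_q$.

\begin{lem}\label{lem:orbit}
The density $f_\eps$ exists and is unique, and its covariance $C_\eps(t)$ tends to $I$ uniformly. For each $\tau_0>0$ there is $q>2$ such that $\|K(t,0)\varphi\|_q\le\|\varphi\|_2$ for $t\ge\tau_0/\eps$.
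\end{lem}

\begin{proof}
Let $Z(t)$ be the fundamental matrix of $A-\eps B$. We work in the frame which rotates with $R_\eps(t)$. By \eqref{weyl} and Gronwall's lemma,
$$
R_\eps(t)^{-1}Z(t)=\diag(e^{-a_j\eps t}I)+o(1)
$$
for bounded $\eps t$. In the same way, since $s_j=a_j$, the covariance issued from $I$ remains $I+o(1)$ for bounded $\eps t$.

For $N=\lfloor1/\eps\rfloor$ we thus have $\|Z(N)\|\le e^{-a}+o(1)$. Hence there is a unique periodic covariance, and
$$
C_\eps(0)-I=Z(N)(C_\eps(0)-I)Z(N)^T+o(1).
$$
This gives $C_\eps\to I$. At $t=\tau_0/\eps$, the correlation matrix $C_\eps(t)^{-1/2}Z(t)C_\eps(0)^{1/2}$ has norm at most $e^{-a\tau_0/2}$. Nelson's hypercontractivity theorem \cite{Nelson} states that a Gaussian conditional expectation whose correlation matrix has norm at most $(q-1)^{-1/2}$ is a contraction from $L^2$ to $L^q$. We take $q=1+e^{a\tau_0}$.
\end{proof}

The local polarization solves
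\begin{multline*}
\partial_tu=-(A-\eps B)y\cdot\nabla u+\eps\partial_\sigma^2u+2\eps(\partial_\sigma\log f_\eps)\partial_\sigma u\\
+(\Omega+\sqrt\eps\,w)\times u-\eps\Lambda u+\eps g_\eps,
\end{multline*}
where $g_\eps=g-h\,\partial_\sigma\log f_\eps$ is bounded in every $\|\cdot\|_q$, $q<\infty$. The first line generates $K$. The matrix in the second line has symmetric part $-\eps\Lambda$. The Feynman--Kac formula therefore gives a unique regular solution for each regular datum, and
\begin{equation}\label{dom}
|u(t)|\le e^{-\eps\int_0^t\lambda}K(t,0)|u(0)|+\eps\int_0^te^{-\eps\int_s^t\lambda}K(t,s)|g_\eps(s)|\,ds .
\end{equation}
Solutions with $L^2$ data are defined by density. Multiplying the equation by $uf_\eps$ gives
\begin{equation}\label{energy}
\tfrac12\tfrac d{dt}\|u\|_2^2+\eps\|\partial_\sigma u\|_2^2\le C\eps\|u\|_2 .
\end{equation}
For a smooth field $\Phi$ with compact support in $y$, we also have
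\begin{equation}\label{weak}
\frac d{dt}\int\eta\cdot\Phi=\int\eta\cdot\big(D\Phi-\sqrt\eps\,w\times\Phi+\eps\MM\Phi\big)+\eps\int f_\eps\,g_\eps\cdot\Phi,
\end{equation}
where $\MM=\partial_\sigma^2-By\cdot\nabla-\Lambda$.

\subsection{Regularization up to a small remainder}
The energy estimate controls one derivative. We recover the others by following the solution over a fixed number of turns. By {\bf (H1)}, the time average of $e^{-tA}\sigma\sigma^Te^{tA}$ is $\diag(a_jI)$. We may therefore fix an integer $N_0$ such that
\begin{equation}\label{gram}
\int_0^{N_0}\big(e^{-tA}\sigma(t)\cdot\xi\big)^2dt\ge2|\xi|^2\qquad\text{for all }\xi .
\end{equation}
For $t\in I_j=[jN_0,(j+1)N_0)$, we set
$$
\NN(t)^2=\int_{I_j}\big(1+\|u\|_2^2+\|\partial_\sigma u\|_2^2\big)\,ds .
$$
We also use the norm $\|\Psi\|_*=\|\Psi\|_{H^{-1}}+\sqrt\eps\,\|\Psi\|_{L^2}$, both terms being taken with respect to Lebesgue measure.

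\begin{prop}\label{prop:reg}
Every regular solution splits as $\eta(t)=\eta^1(t)+\sqrt\eps\,\eta^2(t)$, with
$$
\|\eta^1(t)\|_{H^1(B_R)}+\|\eta^2(t)\|_{L^2(B_R)}\le C_R\,\NN(t)\qquad\text{for all }R .
$$
In particular, for $\Psi$ supported in $B_R$,
\begin{equation}\label{dual}
\Big|\int\eta(t)\cdot\Psi\Big|\le C_R\,\NN(t)\,\|\Psi\|_* .
\end{equation}
\end{prop}

\begin{proof}
By periodicity we may assume that $j=0$.

\smallskip\noindent{\sl Step 1. Removing transport and precession.}
Let $S(t,y)\in SO(3)$ solve $\partial_tS=(\Omega+\sqrt\eps\,w)(t,Z(t)y)\times S$, with $S(0)=I$. On $[0,N_0]$, its $y$-derivatives grow at most polynomially, uniformly in $\eps$. We set
$$
v(t,y)=S(t,y)^T\eta(t,Z(t)y),\qquad \varsigma(t)=Z(t)^{-1}\sigma(t).
$$
Equation \eqref{bloch} becomes
$$
\partial_tv=\eps(\varsigma\cdot\nabla)^2v+\eps\,\mathsf r .
$$
Here $\mathsf r$ collects the zeroth order terms, the source, and the terms in which $\varsigma\cdot\nabla$ falls on $S$. Each of $|\mathsf r|$, $|v|$ and $|\varsigma\cdot\nabla v|$ is bounded by a polynomial times $f_\eps(1+|u|+|\partial_\sigma u|)$, evaluated at $(t,Z(t)y)$. The polynomial is absorbed by one factor $\sqrt{f_\eps}$. Taking Fourier transforms in $y$, we see that
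$$
\Theta(\xi):=\int_0^{N_0}\Big(\big(1+(\varsigma\cdot\xi)^2\big)|\hat v|^2+|\hat{\mathsf r}|^2\Big)dt
\quad\text{satisfies}\quad\int\Theta\,d\xi\le C\NN^2 .
$$

\smallskip\noindent{\sl Step 2. Averaging over the interval.}
The equation for $\hat v$ gives
$$
|\hat v(t,\xi)|^2\le|\hat v(s,\xi)|^2+2\eps\,\Theta(\xi)\qquad\text{for all }s,t\in[0,N_0].
$$
We average in $s$ with the weight $1+(\varsigma(s)\cdot\xi)^2$. Since $Z(s)=e^{sA}+O(\eps)$, this weight has mass at least $1+|\xi|^2$ by \eqref{gram}. Hence
$$
|\hat v(t,\xi)|^2\le\Big(\frac1{1+|\xi|^2}+2\eps\Big)\Theta(\xi).
$$
The frequencies $|\xi|\le\eps^{-1/2}$ therefore contribute $O(\NN)$ in $H^1$, and the others contribute $O(\sqrt\eps\,\NN)$ in $L^2$. Returning to $\eta$ gives the splitting. A cutoff then gives \eqref{dual}.
\end{proof}

\section{The resonance layers}\label{sec:layer}

We now assume {\bf (H1)}, {\bf (H2)} and {\bf (H3)}. Fix a real $\varphi\in C_c^\infty(\UU)$ and set $\varphi^t(y)=\varphi(R_\eps(t)^{-1}y)$. These functions are supported in a fixed compact set $\KK\subset\UU$, and
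$$
T\varphi^t=\eps B^\flat y\cdot\nabla\varphi^t .
$$
Inserting $\Phi=\varphi^tn$ in \eqref{weak} produces the term $-\sqrt\eps\,\varphi^t\,w\times n$, which is too large on the time scale $1/\eps$. We cancel it with a corrector.

\begin{prop}\label{prop:layer}
There are smooth real fields $\chi_\eps(t,y)$ supported in $\KK$, and smooth periodic real fields $\chi^{\eps'}$ on $\T\times\UU$, $0<\eps'<1$, with the following properties, uniformly in $t$.
\begin{itemize}
\item[(i)] $\|\chi_\eps\|_{L^2}\le C\eps^{-1/6}$.
\item[(ii)] The error $E_\eps=(D+\eps\MM)\chi_\eps-\varphi^t\,w\times n$ satisfies $\|E_\eps\|_*=o(\sqrt\eps)$.
\item[(iii)] $\|\chi_\eps-\varphi^t\chi^{\eps'}\|_{H^{-1}}\to0$ as $\eps,\eps'\to0$.
\item[(iv)] $\av{n\cdot(w\times\chi^{\eps'})}\to\pi\sum_k|W_k|^2\delta(\nu-\nu_k)$ in $H^{-1}_{\rm loc}(\UU)$ as $\eps'\to0$.
\end{itemize}
\end{prop}

\begin{proof}
{\sl Step 1. The profile.}
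Let
$$
F(x)=\int_0^\infty e^{ixs-s^3/3}\,ds .
$$
Integration by parts and Fourier inversion give
\begin{equation}\label{airy}
ixF+F''=-1,\qquad |F^{(j)}(x)|\le\frac{C_j}{(1+|x|)^{1+j}},\qquad\int_\R\re F=\pi,
\end{equation}
as well as $F(x)=i/x+O(x^{-2})$ at infinity. The real part of $F$ is even and its imaginary part is odd.

The diffusion coefficient of the spin tune is
$$
d=\av{(\partial_\sigma\nu)^2}=\sum_ja_j|\nabla_{y_j}\nu|^2,
$$
and it is positive on $\UU$. The function $(\partial_\sigma\nu)^2$ has only harmonics with $|k'_j|\le2$. For these, $|\nu_k|$ is bounded below when $k\ne0$. Hence
$$
\vartheta=\sum_{k\ne0}\frac i{\nu_k}\big[(\partial_\sigma\nu)^2\big]_k
$$
is smooth and periodic, and it solves $T\vartheta=(\partial_\sigma\nu)^2-d$.

On $\UU$ we define the radial functions
$$
x_k=\nu-\nu_k,\quad \ell=(\eps d)^{1/3},\quad \rho_k=|x_k|+\eps^{1/3},\quad F^{j}_{\eps,k}=\ell^{-1-j}F^{(j)}(x_k/\ell).
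$$
Note that $\nabla\log\ell$ does not depend on $\eps$. On $\KK$, uniformly in $k$, \eqref{airy} gives
\begin{gather}
ix_kF^0_{\eps,k}+\eps d\,F^2_{\eps,k}=-1,\qquad|\nabla^lF^j_{\eps,k}|\le C\rho_k^{-1-j}(1+\rho_k^{-l}),\label{F1}\\
\partial_\sigma^2F^0_{\eps,k}=(\partial_\sigma\nu)^2F^2_{\eps,k}+O(1+\rho_k^{-2}).\label{F2}
\end{gather}
Since $\nabla\nu\ne0$ on $\KK$, the coarea formula gives, again uniformly in $k$,
\begin{equation}\label{coarea}
\int_\KK\rho_k^{-s}\,dy\le C_s\,\eps^{(1-s)/3}\qquad(s>1).
\end{equation}

\smallskip\noindent{\sl Step 2. The corrector.}
We set
$$
\zeta_k=-i\varphi^tW_k\big(F^0_{\eps,k}-\eps\vartheta F^2_{\eps,k}\big),\qquad \chi_\eps=\re\sum_k\zeta_k\,e,
$$
and
$$
\chi^{\eps'}=\re\Big(-i\sum_kW_kF^0_{\eps',k}\,e\Big).
$$
The numbers $c_k=\sup_t\|W_k(t)\|_{C^2(\KK)}$ decay rapidly. By \eqref{coarea},
\begin{equation}\label{L2}
\|F^0_{\eps,k}\|_{L^2(\KK)}\le C\eps^{-1/6},\qquad\|\eps F^2_{\eps,k}\|_{L^2(\KK)}\le C\eps^{1/6}.
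\end{equation}
This proves (i).

Next, $De=i\nu e$ gives
$$
(D+\eps\MM)(\zeta_ke)=\big[(T+i\nu+\eps\partial_\sigma^2)\zeta_k\big]e+O\big(\eps|\zeta_k|+\eps|\nabla\zeta_k|\big).
$$
We have $(T+i\nu)W_k=ix_kW_k$, and $T$ annihilates radial functions. Using \eqref{F1}, \eqref{F2} and $\eps\le\rho_k^3$, we find that the right-hand side equals
$$
-i\varphi^tW_k\Big(ix_kF^0_{\eps,k}+\eps\big((\partial_\sigma\nu)^2-T\vartheta\big)F^2_{\eps,k}\Big)e+O\big(\eps c_k(1+\rho_k^{-2})\big).
$$
The remainder includes the contributions of $T\varphi^t$, of $\eps x_k\vartheta F^2_{\eps,k}$ and of $\eps^2\partial_\sigma^2(\vartheta F^2_{\eps,k})$. By the choice of $\vartheta$, the large bracket equals $-1$. Since $w\times n=\re(iWe)$, summation over $k$ gives
$$
|E_\eps|\le C\eps\sum_kc_k(1+\rho_k^{-2})\,\mathbf 1_\KK .
$$
By \eqref{coarea}, $\|E_\eps\|_{L^s}\le C\eps^{1/3+1/(3s)}$ for $1\le s\le2$. For $s=2$ this is $O(\sqrt\eps)$. For $s<2$ it is $o(\sqrt\eps)$, and $L^s(\KK)$ embeds in $H^{-1}$ when $s$ is close to $2$. This proves (ii).

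\smallskip\noindent{\sl Step 3. The limit of the profile.}
Let $X=\nabla\nu/|\nabla\nu|^2$ and $\mathcal F(x)=\int_0^xF$. The chain rule gives
\begin{equation}\label{prim}
F^0_{\eps,k}=X\cdot\nabla\Big[\mathcal F\Big(\frac{x_k}\ell\Big)+i\log\ell\Big]+\Big(\frac{x_k}\ell F\Big(\frac{x_k}\ell\Big)-i\Big)X\cdot\nabla\log\ell .
\end{equation}
The last term is bounded on $\KK$, uniformly in $k$ and $\eps$, and it tends to $0$ almost everywhere. At infinity,
$$
\mathcal F(x)=i\log|x|+\tfrac\pi2\operatorname{sign}x+ic+o(1)
$$
for some real constant $c$. The square bracket in \eqref{prim} is therefore dominated by $C(1+|\log|x_k||)$. It converges in $L^2_{\rm loc}(\UU)$ to $i\log|x_k|+\frac\pi2\operatorname{sign}x_k+ic$.

It follows that $F^0_{\eps,k}$ converges in $H^{-1}_{\rm loc}(\UU)$, and that the real part of its limit is $\pi\delta(x_k)$. Its local norms are $O(\log(2+|k|))$, uniformly in $\eps$, so we may sum over $k$ by dominated convergence. Together with the second bound in \eqref{L2}, this gives (iii).

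Finally, $\re(ze)\cdot\re(z'e)=\re(z\bar z')$ for complex $z,z'$. Hence
$$
n\cdot(w\times\chi^{\eps'})=-\chi^{\eps'}\cdot(w\times n)=\re\Big(\overline W\sum_kW_kF^0_{\eps',k}\Big).
$$
Distinct harmonics are orthogonal, so the mean of this function is $\sum_k|W_k|^2\re F^0_{\eps',k}$. This gives (iv).
\end{proof}

\section{The averaging theorem}\label{sec:av}

In the next statement the data converge only weakly, whereas the solutions converge strongly. This is what will give convergence in operator norm.

\begin{theo}\label{th:av}
Assume {\bf (H1)}, {\bf (H2)} and {\bf (H3)}. Let $u_\eps$ be regular solutions such that, along a sequence $\eps\to0$,
$$
\sqrt{f_\eps(0)}\,u_\eps(0)\rightharpoonup\sqrt{f_0}\,u^{\rm in}\quad\text{weakly in }L^2(dy).
$$
Let $p$ solve \eqref{limit}. Then \eqref{conv} holds uniformly for $\eps t$ in compact subsets of $(0,\infty)$. Moreover $P_\eps(t)-\int p(\eps t)\,d\mu\to0$ uniformly for bounded $\eps t$.
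\end{theo}

\begin{proof}
Fix $\tau_*>0$ and write $\tau=\eps t$. By \eqref{energy}, $\|u_\eps(\tau/\eps)\|_2$ is bounded on $[0,\tau_*+1]$, and $\NN(\tau/\eps)$ is bounded in $L^2(0,\tau_*+1)$. We set
$$
\eta^\parallel_\eps(\tau,x)=(n\cdot\eta_\eps)(t,R_\eps(t)x),\qquad \eta_\eps^\perp(\tau,x)=(e\cdot\eta_\eps)(t,R_\eps(t)x).
$$
Both functions inherit the splitting of Proposition~\ref{prop:reg}.

By {\bf (H3)}, $\UU$ has full measure. Rellich's theorem then shows that, for each $\beta>0$ and $R$, there are finitely many $\psi_i\in C_c^\infty(\UU\cap B_R)$ such that
\begin{equation}\label{rellich}
\|v\|_{L^2(B_R)}\le\beta\|v\|_{H^1(B_R)}+\sum_i\Big|\int v\psi_i\Big| .
\end{equation}
It is enough to prove the theorem along a subsequence.

\smallskip\noindent{\sl Step 1. The transverse part vanishes.}
Fix $\psi\in C_c^\infty(\UU)$ and $s\geq1$. On $[t_1,t_1+s]$ we use \eqref{weak} with
$$
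\Phi(t,y)=\psi(R_\eps(t)^{-1}y)\,\exp\big(-i\nu(y)(t-t_1)\big)\,e(t,y).
$$
Since $D\Phi=O(\eps)$, the quantity $\int\eta_\eps\cdot\Phi$ changes by at most $C_s\sqrt\eps$. An integration by parts along $\nabla\nu/|\nabla\nu|^2$ gives $\|\Phi(t_1+s)\|_{H^{-1}}\le C/s$. By \eqref{dual},
$$
\Big|\int\eta^\perp_\eps(\tau)\psi\Big|\le C\,\NN(\tau/\eps+s)\,(s^{-1}+\sqrt\eps)+C_s\sqrt\eps .
$$
We let $\eps\to0$ and then $s\to\infty$. The left-hand side thus tends to $0$ in $L^2(0,\tau_*)$. By \eqref{rellich} and the splitting, $\eta_\eps^\perp\to0$ in $L^2((0,\tau_*)\times B_R)$ for every $R$.

\smallskip\noindent{\sl Step 2. The longitudinal part is compact.}
Let $\varphi\in C_c^\infty(\UU)$ and $\Phi_\eps=\varphi^tn+\sqrt\eps\,\chi_\eps$, with $\chi_\eps$ given by Proposition~\ref{prop:layer}. The terms of order $\sqrt\eps$ in \eqref{weak} cancel, and we obtain
\begin{multline}\label{pert}
\frac d{d\tau}\int\eta_\eps\cdot\Phi_\eps=\int f_\eps\,g_\eps\cdot\Phi_\eps\\
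+\int\eta_\eps\cdot\Big((B^\flat y\cdot\nabla\varphi^t)\,n+\MM(\varphi^tn)-w\times\chi_\eps+\eps^{-1/2}E_\eps\Big).
\end{multline}
By (i), (ii), (iii) and \eqref{dual}, the right-hand side is $O(\NN)$. By (i), $\Phi_\eps-\varphi^tn\to0$ in $L^2$. Hence $\int\eta_\eps^\parallel\varphi$ is uniformly close to a function of $\tau$ which is bounded in $C^{1/2}$.

Along a subsequence, $\eta^\parallel_\eps(\tau)$ therefore converges weakly in $L^2$, uniformly on $[0,\tau_*]$. We write the limit as $f_0\tilde p(\tau)$, and we note that $\tilde p(0)=p(0)$. Applying \eqref{rellich} to differences shows that the convergence is strong in $L^2((0,\tau_*)\times B_R)$. By the splitting and lower semicontinuity,
$$
\tilde p\in L^\infty(0,\tau_*;L^2(\mu))\cap L^2(0,\tau_*;H^1_{\rm loc}(\R^{2m})).
$$

\smallskip\noindent{\sl Step 3. The limit equation.}
We integrate \eqref{pert} in $\tau$. The contribution of $E_\eps$ tends to $0$ by (ii). By (i) and (iii), we may replace $\chi_\eps$ by $\varphi^t\chi^{\eps'}$, with an error whose upper limit in $\eps$ vanishes as $\eps'\to0$.

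All the coefficients are now bounded. By Steps 1 and 2 we may replace $\eta_\eps$ by $(f_0\tilde p)(\tau,R_\eps(t)^{-1}y)\,n$. Since $|n|=1$,
\begin{multline*}
n\cdot\big((B^\flat y\cdot\nabla\varphi^t)\,n+\MM(\varphi^tn)\big)\\
=\partial_\sigma^2\varphi^t-(B-B^\flat)y\cdot\nabla\varphi^t-(|\partial_\sigma n|^2+n\cdot\Lambda n)\varphi^t .
\end{multline*}
We change variables to $x=R_\eps(t)^{-1}y$ and average with \eqref{weyl}. The first two terms become
$$
L\varphi=\sum_ja_j(\Delta_{x_j}-x_j\cdot\nabla_{x_j})\varphi .
$$
Last, we let $\eps'\to0$, using (iv) and the local $H^1$ regularity of $\tilde p$. The result is
\begin{equation}\label{weaklim}
\frac d{d\tau}\int\tilde p\,\varphi\,d\mu=\int\tilde p\,L\varphi\,d\mu-\int\tilde p\,\varphi\,dV+\int G\varphi\,d\mu
\end{equation}
for all $\varphi\in C_c^\infty(\UU)$.

\smallskip\noindent{\sl Step 4. Uniqueness.}
The solution $p$ of \eqref{limit} belongs to the same class and also satisfies \eqref{weaklim}. Let $z=\tilde p-p$ and $j(z)=\sqrt{1+z^2}-1$. We have $\partial_\tau z\in L^2(0,\tau_*;H^{-1}_{\rm loc}(\UU))$. We may therefore test the equation for $z$ with $\theta j'(z)$, where $0\le\theta\in C_c^\infty(\UU)$. Since $j''\ge0$, $zj'(z)\ge0$ and $z(0)=0$, we get
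$$
\int\theta\,j(z(\tau))\,d\mu\le-\int_0^\tau\sum_la_l\int\nabla_{x_l}j(z)\cdot\nabla_{x_l}\theta\,d\mu\,ds .
$$
By {\bf (H3)}, this extends to every $0\le\theta\in C_c^\infty(\R^{2m})$. The right-hand side equals $\int_0^\tau\!\int j(z)L\theta\,d\mu\,ds$. We take $\theta=\theta_0(\cdot/R)$, with $\theta_0=1$ near the origin. Then $L\theta$ is bounded and tends to $0$ pointwise as $R\to\infty$. Hence $z=0$.

\smallskip\noindent{\sl Step 5. Convergence at each time.}
By \eqref{dom} and Lemma~\ref{lem:orbit}, $\|u_\eps(\tau/\eps)\|_q$ is bounded on $[\tau_0,\tau_*]$, for some $q=q(\tau_0)>2$. By H\"older's inequality, the contribution of $|y|>R$ to $\|u_\eps\|_2$ is then uniformly small. With Steps 1, 2 and 4, this shows that
$$
\|u_\eps(\tau/\eps)\|_2\to\|p(\tau)\|_{L^2(\mu)}\quad\text{in }L^2(0,\tau_*).
$$
By \eqref{energy}, $\|u_\eps(\tau/\eps)\|_2-C\tau$ is nonincreasing. Since the limit is continuous, the convergence is locally uniform on $(0,\tau_*)$.

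We now expand the square in \eqref{conv}. The cross term involves only $\eta_\eps^\parallel$. It converges uniformly by Step 2, because $p([0,\tau_*])$ is compact in $L^2(\mu)$. This proves \eqref{conv}. The statement on $P_\eps$ follows from Step 2 and the bound $\int_{|y|>R}|\eta_\eps|\le\|u_\eps\|_2(\int_{|y|>R}f_\eps)^{1/2}$.
\end{proof}

\section{Spectral gap and the Derbenev--Kondratenko formulas}\label{sec:DK}

\subsection{The dominant Floquet multiplier}

\begin{lem}\label{lem:KR}
The eigenvalue $\gamma$ is simple and has a radial eigenfunction. If $V\ne0$, then $\gamma>0$.
\end{lem}

\begin{proof}
The set $\UU$ is connected. Indeed, if $\UU'$ is one of its components, then $\theta_N\mathbf 1_{\UU'}\to\mathbf 1_{\UU'}$ in $L^2(\mu)$ while the gradients tend to $0$. Thus $\mathbf 1_{\UU'}$ is almost everywhere constant.

Let $\varphi\ge0$ satisfy $H\varphi=\gamma\varphi$. We test this equation with $\theta^2/(\varphi+s)$, where $\theta\in C_c^\infty(\UU)$ and $s>0$. This gives
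$$
\int\theta^2|\nabla\log(1+\varphi/s)|^2d\mu\le CQ(\theta).
$$
We apply Poincar\'e's inequality on balls and let $s\to0$. If $\varphi$ vanishes on a set of positive measure in a ball compactly contained in $\UU$, it must vanish on that ball. By connectedness, either $\varphi=0$ or $\varphi>0$ almost everywhere.

Since $Q(|\varphi|)=Q(\varphi)$, the positive and negative parts of a real eigenfunction for $\gamma$ belong to the same eigenspace. Every such eigenfunction therefore has a strict sign, and no two of them are orthogonal. So $\gamma$ is simple, and its positive eigenfunction is invariant under rotations. If $\gamma=0$, this eigenfunction is constant, which forces $V=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, parts (1) and (2)]
{\sl Step 1. Convergence in norm.}
Let $N$ be the largest odd integer with $\eps N\le1$. We define the isometry
$$
\mathcal J_\eps\varphi=(f_0/f_\eps(0))^{1/2}\,\varphi\,n(0,\cdot)
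$$
from $L^2(\mu)$ to $L^2(f_\eps(0)\,dy)$, the unitary operator $\mathcal R_\eps\varphi=\varphi\circ R_\eps(N)^{-1}$, and
$$
\mathcal S_\eps=\mathcal J_\eps\mathcal R_\eps e^{-H}\mathcal J_\eps^* .
$$
We claim that $\|U_\eps^N-\mathcal S_\eps\|\to0$. Otherwise, along some sequence, there are regular real data of norm one on which the difference stays away from zero. We may assume that they converge weakly in the sense of Theorem~\ref{th:av}. That theorem with $g=h=0$, together with the compactness of $e^{-H}$, gives a contradiction.

\smallskip\noindent{\sl Step 2. The spectrum.}
The operator $\mathcal S_\eps$ is normal. By Lemma~\ref{lem:KR}, it has the simple eigenvalue $e^{-\gamma}$, and the rest of its spectrum lies in $|z|\le e^{-\gamma_2}$. Its resolvent is thus bounded, uniformly in $\eps$, on the set $|z|\ge e^{-\gamma'}$ deprived of any fixed small disc around $e^{-\gamma}$. By Step 1, the same holds for $U_\eps^N$.

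The Riesz projector $\Pi_\eps$ of $U_\eps^N$ on this disc is close in norm to that of $\mathcal S_\eps$. It therefore has rank one, and the corresponding eigenvalue tends to $e^{-\gamma}$. Integration over the circle $|z|=e^{-\gamma'}$ gives
$$
\|U_\eps^{Nj}(I-\Pi_\eps)\|\le Ce^{-\gamma'j}.
$$

The real operator $U_\eps$ commutes with the real projector $\Pi_\eps$. It acts on the range of $\Pi_\eps$ by a real number whose $N$-th power is positive. Since $N$ is odd, this number is of the form $e^{-\gamma_\eps}$, and $N\gamma_\eps\to\gamma$. Part (2) follows by writing $k=Nj+l$, with $0\le l<N$, and using $\|U_\eps\|\le1$.

\smallskip\noindent{\sl Step 3. Large times.}
Part (2) gives $\|U_\eps^k\|\le Ce^{-\eps\gamma k/2}$. By Duhamel's formula, $\|u_\eps(t)\|_2$ is bounded for all $t$.

Let $\eps t\ge\tau_*+1$, and choose an integer $t_0\ge0$ with $\eps(t-t_0)\in[\tau_*,\tau_*+1]$. Up to $O(e^{-\gamma\tau_*/2})$, both $u_\eps(t)$ and $p(\eps t)$ coincide with the solutions which start from zero at time $t_0$. The second of these is radial, because $G$ is. By periodicity, Theorem~\ref{th:av} applies to them uniformly in $t_0$. We let $\eps\to0$ and then $\tau_*\to\infty$, which proves part (1).
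\end{proof}

\subsection{The formulas}

\begin{proof}[Proof of Theorem~\ref{th:main}, part (3)]
In this proof $\|\cdot\|$ is the norm of $L^2(\mu)$.

\smallskip\noindent{\sl Step 1. The rate.}
We may assume that $\Gamma<\infty$. Then $\gamma\le Q(1)=\Gamma$. Equality means that $H1=\Gamma$, that is, $V=\Gamma\mu$.

Assume \eqref{small}, so that $\Gamma\le\kappa a$. If $z$ has mean zero, the Gaussian Poincar\'e inequality $a\|z\|^2\le\EE(z)$ gives
\begin{equation}\label{zero}
\int z^2dV\le2\kappa\,\EE(z),\qquad\Gamma\|z\|^2\le\kappa\,\EE(z).
\end{equation}
Let $\varphi=c+z$, with $c$ constant. Then $|c|\sqrt\Gamma\le(\int\varphi^2dV)^{1/2}+(2\kappa\EE(z))^{1/2}$. By the Cauchy--Schwarz inequality,
$$
\Gamma c^2\le(1+4\kappa)\Big(\int\varphi^2dV+\tfrac12\EE(z)\Big).
$$
Adding $\Gamma\|z\|^2\le\frac12\EE(z)$, we obtain $\Gamma\|\varphi\|^2\le(1+4\kappa)Q(\varphi)$. Hence $\gamma\ge\Gamma/(1+4\kappa)$.

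\smallskip\noindent{\sl Step 2. The source.}
For radial $\varphi$, an integration by parts gives
$$
\int G\varphi\,d\mu=\Av{\varphi\,g\cdot n+h\cdot\partial_\sigma(\varphi n)}.
$$
We also have $\Av{\lambda\varphi^2+|\partial_\sigma(\varphi n)|^2}\le Q(\varphi)$ and $\Av\lambda\le\Gamma$. By \eqref{gh},
\begin{equation}\label{source}
\Big|\int G\varphi\,d\mu\Big|\le2\sqrt{\Gamma\,Q(\varphi)} .
\end{equation}
In particular $|P_{\rm DK}|\le2$.

\smallskip\noindent{\sl Step 3. The build-up curve.}
Averaging $p$ over rotations does not change $P=\int p\,d\mu$. We may thus assume that $p=P+z$ is radial. Let
$$
\Delta(\tau)=P(\tau)-P_{\rm DK}-(P(0)-P_{\rm DK})e^{-\Gamma\tau},\qquad\bar\Delta=\sup_{\tau\ge0}|\Delta(\tau)|.
$$
The supremum is finite because $\gamma>0$, and $|P|\le2+\bar\Delta$. We test \eqref{limit} with $1$ and with $z$. By \eqref{source},
$$
\Delta'+\Gamma\Delta=-\int z\,dV,\qquad
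\tfrac12\tfrac d{d\tau}\|z\|^2+Q(z)\le(4+\bar\Delta)\sqrt{\Gamma\,Q(z)} .
$$
With \eqref{zero}, the second relation implies
$$
\tfrac d{d\tau}\|z\|^2+\Gamma\|z\|^2+\tfrac12Q(z)\le(4+\bar\Delta)^2\Gamma .
$$
Since $\|z(0)\|\le1$, it follows that $\int_0^\tau e^{-\Gamma(\tau-s)}Q(z)\,ds\le2(5+\bar\Delta)^2$.

Now $|\int z\,dV|\le(2\kappa\Gamma Q(z))^{1/2}$ and $\Delta(0)=0$. The first relation and the Cauchy--Schwarz inequality give
$$
\bar\Delta\le2\sqrt\kappa\,(5+\bar\Delta).
$$
As $\kappa\le1/16$, we get $\bar\Delta\le20\sqrt\kappa$. Together with part (1), this is \eqref{DKest}.
\end{proof}

\subsection{Failure of the uncorrected formulas}\label{sec:ex}
Take any orbital motion which satisfies {\bf (H1)}, a constant frame $(e_1,e_2,n)$, a small number $\beta>0$, and
$$
\nu=\tfrac12(|y|^2-1),\quad\Omega=\nu\,n,\quad w=\beta e_1,\quad\Lambda=\beta I,\quad g=\beta n,\quad h=0 .
$$
Then {\bf (H2)} and {\bf (H3)} hold, with
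$$
V=\beta\mu+\pi\beta^2\delta(\nu)\mu,\qquad G=\beta .
$$
Condition \eqref{small} holds with $\kappa=O(\beta)$, and $P_{\rm DK}=1-O(\beta)$. By Theorem~\ref{th:main}, the equilibrium polarization tends to $1+O(\sqrt\beta)$ as $\eps\to0$.

On the other hand, the complete precession vector $\Omega_\eps=\nu n+\sqrt\eps\,\beta e_1$ is radial and does not vanish. It has the smooth invariant spin field $n_\eps=\Omega_\eps/|\Omega_\eps|$. Up to sign there is no other smooth one: the harmonics of a transverse component would be supported in the null sets $\{|\Omega_\eps|=|\nu_k|\}$. For this field,
$$
\Av{|\partial_\sigma n_\eps|^2}=\int\frac{\eps\beta^2\,d(y)}{(\nu^2+\eps\beta^2)^2}\,d\mu\sim\frac c{\beta\sqrt\eps},\qquad c>0,
$$
whereas $|\Av{g\cdot n_\eps}|\le\beta$. The classical formula applied to $n_\eps$ thus predicts a polarization $O(\sqrt\eps)$, and it overestimates the relaxation rate by a factor of order $\eps^{-1/2}$.

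\section{Precession fields without integrability}\label{sec:gen}

\begin{proof}[Proof of Theorem~\ref{th:general}]
{\sl Step 1. The space $\VV$.}
Let $v\in\VV$. Then
$$
v(t,e^{tA}y)=S(t,y)\,v(0,y),
$$
where $S$ is the rotation generated by $\Omega(t,e^{tA}y)$. Since $\nabla\Omega$ is bounded, $|\nabla_yS|\le Ct$. Differentiating in the direction $e^{-tA}\sigma(t)$ shows that $e^{-tA}\sigma(t)\cdot\nabla v(0)$ belongs to $L^2((0,N_0);L^2(\mu))$. By \eqref{gram}, $v(0)\in H^1(\mu)$. Hence $v\in L^\infty(\T;H^1(\mu))$.

The Gaussian inequality $\|\,|y|u\|_{L^2(\mu)}\le C\|u\|_{H^1(\mu)}$ shows that $\mathfrak a$ is continuous on $L^2(\T;H^1(\mu))$. Moreover $T|v|^2=0$, so $|v|^2$ is radial by {\bf (H1)}. Therefore
$$
\Av{(B-\sigma\sigma^T)y\cdot\nabla|v|^2}=\int B^\flat y\cdot\nabla|v|^2\,d\mu=0,
$$
and
$$
\mathfrak a(v,v)\ge\Av{|\partial_\sigma v|^2}+\Av\lambda\,\Av{|v|^2}.
$$
Thus \eqref{var} has at most one solution.

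\smallskip\noindent{\sl Step 2. Compactness.}
By \eqref{dom}, $\|U_\eps\|\le e^{-\eps\Av\lambda}<1$. This gives the existence, uniqueness and attractivity of $u_\eps^\infty$.

Let $u_\eps$ be the regular solution with zero datum. By \eqref{dom}, $\|u_\eps(t)\|_4\le C$ for all $t$. After a shift of time by a large integer, we may assume that
$$
\|u_\eps(t)-u_\eps^\infty(t)\|_2\le\eps^2\qquad\text{for }t\ge0 .
$$
Integrating \eqref{energy} over $[0,2N_0]$ and using the periodicity of $u_\eps^\infty$, we find that $\NN\le C$ on $[0,1]$.

By Proposition~\ref{prop:reg}, $\eta_\eps(t)$ is locally within $O(\sqrt\eps)$, in $L^2$, of a bounded set of $H^1$. By \eqref{bloch}, $\partial_t\eta_\eps$ is bounded in $H^{-2}_{\rm loc}$. A subsequence of $\eta_\eps$ therefore converges in $C([0,1];L^2_{\rm loc})$, to a limit which we write as $f_0u$. The $L^4$ bound controls the tails, so that $\sqrt{f_\eps}\,u_\eps\to\sqrt{f_0}\,u$ in $C([0,1];L^2)$.

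The limit is periodic, and \eqref{bloch} gives $Du=0$. The bound on $\NN$ gives $\partial_\sigma u\in L^2(dt\,d\mu)$. Hence $u\in\VV$.

\smallskip\noindent{\sl Step 3. The variational problem.}
Let $v\in\VV$, let $\theta\in C_c^\infty$ be radial, and put $\Phi=\theta v$. Then $D\Phi=0$. By Step 1, we may use $\Phi$ in \eqref{weak} after one integration by parts. We integrate over one turn and divide by $\eps$. The boundary terms contribute $O(\eps)$, and so
\begin{multline*}
\int_0^1\!\!\int\big(\partial_\sigma\eta_\eps\cdot\partial_\sigma\Phi+\eta_\eps\cdot(By\cdot\nabla\Phi)+\Lambda\eta_\eps\cdot\Phi\big)\\
=\int_0^1\!\!\int f_\eps\,(g\cdot\Phi+h\cdot\partial_\sigma\Phi)+O(\eps).
\end{multline*}
We have $\partial_\sigma\eta_\eps\rightharpoonup f_0(\partial_\sigma u-(\sigma\cdot y)u)$ weakly in $L^2_{\rm loc}$. In the limit we obtain
$$
\mathfrak a(u,\Phi)=\Av{g\cdot\Phi+h\cdot\partial_\sigma\Phi}.
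$$
Letting $\theta\to1$ shows that $u$ solves \eqref{var}. By uniqueness, the whole family converges.
\end{proof}

\end{document}
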